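# Fluctuating hydrodynamics of a dilute gas at equilibrium: a proof by adding one particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodineau, Gallagher, Saint-Raymond and Simonella proved that the equilibrium fluctuations of a dilute hard sphere gas converge, on diffusive time scales, to the solution of the fluctuating Stokes–Fourier equations. We give a short, self-contained proof, based on an integration by parts and on the effect of one added particle on the gas. It uses no BBGKY hierarchy, no cumulant or cluster expansion, no time sampling, and none of the earlier theorems on the low density limit.

The derivation in [9] rests on three long papers [6, 7, 8]. The argument below replaces this whole chain. It takes for granted only the existence of the hard sphere flow, the classical properties of the linearized collision operator, and the usual tightness criterion.

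## 1. From particles to fluctuating fluids

### 1.1. The particle description

Let $d\ge2$. A configuration is a finite set $Z$ of points $z=(x,v)\in\mathbb T^d\times\mathbb R^d$. It is admissible, $Z\in\mathcal D$, if the positions are at mutual distances larger than $\varepsilon$. We write $Z\pm z$ for the addition or removal of a point. Particles move freely until two of them, $(x,v)$ and $(x+\varepsilon\omega,v_*)$ with $|\omega|=1$, collide. Their velocities then become
$$v'=v-((v-v_*)\cdot\omega)\,\omega,\qquad v_*'=v_*+((v-v_*)\cdot\omega)\,\omega. \tag{1.1}$$

Set $\mathcal M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $m(dz)=\mathcal M(v)\,dx\,dv$. The grand canonical Gibbs measure $\mathbb P$ is the Poisson process of intensity $\mu m$ conditioned on $\mathcal D$. The flow $Z\mapsto Z(t)$ is almost surely defined for all times and preserves $\mathbb P$ (see [1, 11]). Reversing all velocities preserves $\mathbb P$ and reverses time. The mean free time is
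$$\alpha=(\mu\varepsilon^{d-1})^{-1}\le1 .$$

### 1.2. The kinetic description

For a test function $h$, the fluctuation field is
$$\zeta_t(h)=\mu^{-1/2}\big(H_t^h-\mathbb EH^h_t\big),\qquad H_t^h(Z)=\sum_{z\in Z(t)}h(z).$$
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(m)$. The linearized collision operator is
$$\mathcal Lg=\int \mathcal M(v_*)\,((v-v_*)\cdot\omega)_+\big[g(v)+g(v_*)-g(v')-g(v_*')\big]\,d\omega\,dv_* .$$
We use the following classical facts [11]. The operator $\mathcal L$ is self-adjoint and nonnegative on the domain $\{g:(1+|v|)g\in L^2\}$, and it commutes with orthogonal maps of $v$. Its kernel in the variable $v$ is spanned by $1,v_1,\dots,v_d,|v|^2$. If $\Pi$ is the orthogonal projection on this kernel, then $\langle g,\mathcal Lg\rangle\ge c\|g-\Pi g\|^2$.

Let $S_t$ be the contraction semigroup generated by $-v\cdot\nabla_x-\alpha^{-1}\mathcal L$. We set $S_{-t}=S_t^*$, which is $S_t$ conjugated by velocity reversal.

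### 1.3. The hydrodynamic description

To a smooth pair $\phi=(\varphi,\psi):\mathbb T^d\to\mathbb R^d\times\mathbb R$ with $\nabla\cdot\varphi=0$ we associate
$$h_\phi=\varphi\cdot v+\psi\Big(\frac{|v|^2}{d+2}-1\Big),\qquad \xi_\tau(\phi)=\zeta_{\tau/\alpha}(h_\phi).$$
Fix an orthonormal basis $(\phi_j)$ of such pairs, made of real Fourier modes with either $\varphi=0$ or $\psi=0$. Let $N_j$ be one plus the modulus of the frequency of $\phi_j$. The space $\mathbb H^{-k}$ is defined by the norm $\|\xi\|_{-k}^2=\sum_jN_j^{-2k}\xi(\phi_j)^2$.

The fluxes $A=v\otimes v-\frac{|v|^2}{d}\mathrm{Id}$ and $B=\frac12v(|v|^2-d-2)$ are orthogonal to $\operatorname{Ker}\mathcal L$. With $\tilde A=\mathcal L^{-1}A$ and $\tilde B=\mathcal L^{-1}B$ in $(\operatorname{Ker}\mathcal L)^\perp$, the transport coefficients are
$$\nu=\frac1{(d-1)(d+2)}\int A:\tilde A\,\mathcal M\,dv,\qquad \kappa=\frac2{d(d+2)}\int B\cdot\tilde B\,\mathcal M\,dv .$$

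### 1.4. Fluctuating hydrodynamics

Let $P$ be the Leray projection, and let $\dot{\mathbb W}$ and $\dot W$ be independent space-time white noises, matrix valued and vector valued respectively. The fluctuating Stokes–Fourier equations are
$$\partial_\tau\mathcal U=\nu\Delta\mathcal U+\sqrt{2\nu}\,P\nabla\cdot\dot{\mathbb W},\qquad \partial_\tau\Theta=\kappa\Delta\Theta+\sqrt{\tfrac{4\kappa}{d+2}}\,\nabla\cdot\dot W. \tag{1.2}$$
Their equilibrium solution is the continuous centered Gaussian process $\mathcal U_\tau(\varphi)+\Theta_\tau(\psi)$ whose covariance between $(\sigma,\phi)$ and $(\sigma+\tau,\phi')$, for $\tau\ge0$, is
$$\int\varphi\cdot e^{\nu\tau\Delta}\varphi'\,dx+\frac2{d+2}\int\psi\, e^{\kappa\tau\Delta}\psi'\,dx. \tag{1.3}$$

**Theorem 1.1.** *Let $d\ge2$, $T>0$ and $k=2d+11$. Suppose that $\mu\to\infty$ and $\alpha\to0$, with $\alpha^{-1}=o\big((\log\log\mu)^{1/4}\big)$. Then $(\xi_\tau)_{\tau\in[0,T]}$ converges in law in the Skorokhod space $D([0,T],\mathbb H^{-k})$ to the equilibrium solution of (1.2).*

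This contains the main theorem of [9], where $d\ge3$ and $\alpha^{-1}\le\log\log\log\mu$.

## 2. The kinetic fluctuation field: earlier results, and strategy of proof

### 2.1. Earlier results

The covariance of $\zeta$ was computed for short times in [3], by Lanford's method [17]. Long times were reached in [5] for $d=2$ and in [7] for $d\ge3$, and Le Bihan [18] removed the use of billiard theory from the latter proof. These works expand over collision histories and sample time to discard the pathological ones.

Gaussianity and tightness were proved for short times in [6] by cumulant expansions, and Wick's rule was extended to long times in [8]. The proof in [9] combines the estimates of [6, 7, 8] with the hydrodynamic limit of $S_t$.

Out of equilibrium, the recent preprint [20] obtains finite-dimensional Gaussian limits on fixed kinetic time intervals, building on the work of Deng, Hani and Ma [13]. It does not address tightness or diffusive times.

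### 2.2. Gaussian approximation for long kinetic times

Fix a time horizon $t_*\ge1$ such that
$$n:=t_*/\alpha=o\big(\sqrt{\log\log\mu}\big). \tag{2.1}$$
For Theorem 1.1 we take $t_*=T/\alpha$.

Set $\Lambda=\log\mu$. A quantity is *negligible* if it is $O(\Lambda^{-p})$ for every $p$, and $a\simeq b$ means that $a-b$ is negligible. Positive powers of $\varepsilon$ are negligible, and so is $\mu\varepsilon^d=\varepsilon/\alpha$. Multiplication by powers of $\Lambda$, $t_*$ or $1/\alpha$ preserves negligibility. Throughout, $\mu$ is large.

**Theorem 2.1.** *Fix $p$ and $\gamma$. Let $t_1,\dots,t_p\in[0,t_*]$, and let $h_1,\dots,h_p$ be real functions with $|h_l|+|\nabla_xh_l|\le\Lambda^\gamma(1+|v|)^\gamma$. Then, uniformly in these data,*
$$\mathbb E\exp\Big(i\sum_l\zeta_{t_l}(h_l)\Big)\simeq e^{-Q/2},\qquad Q=\sum_{l,l'}\langle S_{t_{l'}-t_l}h_l,h_{l'}\rangle .$$

### 2.3. Strategy of the proof

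For a function $f$ on $\mathcal D$, set
$$D_zf(Z)=\big(f(Z+z)-f(Z)\big)\mathbf 1_{Z+z\in\mathcal D}.$$
The proof of Theorem 2.1 has three parts.

1. An added particle $z$ typically alters only a few trajectories (Section 3).
2. The field $\zeta_0(g)$ is close in $L^2$ to the adjoint of $D$ applied to $g$, restricted to these typical insertions (Lemma 4.1). Thus we never need to know what an atypical insertion does to the gas. This is the main simplification.
3. The mean effect of a typical insertion solves the linearized Boltzmann equation, which is seen by examining a single collision (Lemma 4.2).

Together these give a differential equation for the characteristic function, and hence the Gaussian law and its covariance at once. Tightness follows from Theorem 2.1 and the conservation laws (Section 5).

Several ideas are borrowed. Normal approximation through the operator $D_z$ is the Malliavin–Stein method of [21], extended to Gibbs processes in [22]. Duerinckx [14] used a related calculus for mean-field dynamics. The signed branching process behind the linearized equation appears in Norris's work on Kac's model [19]. Domination by the equilibrium measure is the key to the tagged particle results [3, 4], and Lemma 3.1 is a recollision estimate of the standard kind [16].

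### 2.4. Three properties of the equilibrium measure

**Insertion.** The definition of $\mathbb P$ gives the Georgii–Nguyen–Zessin formula
$$\mathbb E\sum_{z\in Z}\Psi(z,Z-z)=\mu\int\mathbb E\big[\Psi(z,Z)\mathbf 1_{Z+z\in\mathcal D}\big]\,m(dz). \tag{2.2}$$
In particular, the $q$-point correlation measure is at most $(\mu m)^{\otimes q}$, and $\mathbb P(Z+z\notin\mathcal D)\le C\mu\varepsilon^d$.

**Flux.** A *line* is a free trajectory $a(t)=(x_a(t),v_a)$, $0\le t\le t_*$. Since free transport preserves $m$, we also regard $m$ as a measure on lines. A contact of a line $c$ with $a$ at time $t$ is parametrized by $c(t)=y=(x_a(t)+\varepsilon\omega,v_*)$. This change of variables gives
$$\mu\int m(dc)\sum_{t:\,|x_c(t)-x_a(t)|=\varepsilon}\Psi(t,c(t))=\int\Psi(t,y)\,d\beta_a, \tag{2.3}$$
where
$$d\beta_a=\alpha^{-1}\mathcal M(v_*)\,|(v_a-v_*)\cdot\omega|\,dt\,d\omega\,dv_* .$$

Call $(t,y)$ a *crossing* of $a$ if $y\in Z(t)$ is at distance $\varepsilon$ from $x_a(t)$. The flow preserves $\mathbb P$, so the mean number of passages through a hypersurface is the flux of $\mathbb P$ through it. By (2.2) and (2.3), this reads
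$$\mathbb E\sum_{\text{crossings }(t,y)}\Psi\big(t,y,Z(t)-y\big)=\int \mathbb E\big[\Psi(t,y,Z)\mathbf 1_{Z+y\in\mathcal D}\big]\,d\beta_a . \tag{2.4}$$
Almost surely, no crossing is grazing or coincides with a collision, a prescribed time, or a crossing of another given line.

**Concentration.** Write $[f]=\sup_{z,Z}|D_zf(Z)|$. The next lemma is proved by path coupling [10], in the manner of [12].

**Lemma 2.2.** *For bounded real $f,\Phi,g$ and $u>0$,*
$$|\operatorname{Cov}(f,\Phi)|\le2\mu[f]\int\mathbb E|D_z\Phi|\,m(dz), \tag{2.5}$$
$$\mathbb P\big(|f-\mathbb Ef|>u\sqrt\mu\,[f]\big)\le Ce^{-u}, \tag{2.6}$$
$$\mathbb E\,\zeta_0(g)^2=\|g\|^2+O(\mu\varepsilon^d\|g\|_\infty^2). \tag{2.7}$$

*Proof.* Consider the auxiliary Markov process on $\mathcal D$ in which each point dies at rate 1, and births are proposed at rate $\mu m$ and accepted when admissible. By (2.2) it is reversible for $\mathbb P$, with Dirichlet form $\mathcal E(f,\Phi)=\mu\int\mathbb E[D_zfD_z\Phi]\,m(dz)$.

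Run two copies with the same proposals and deaths. Each discrepancy disappears at rate 1 and creates new ones at rate at most $C\mu\varepsilon^d\le\frac12$. The semigroup $P_s$ therefore satisfies $[P_sf]\le e^{-s/2}[f]$. Now (2.5) follows from $\operatorname{Cov}(f,\Phi)=\int_0^\infty\mathcal E(P_sf,\Phi)\,ds$.

If $\mathbb Ef=0$, $[f]=1$ and $0\le\theta\le1$, then (2.5) gives $\frac d{d\theta}\mathbb Ee^{\theta f}\le4\mu\theta\,\mathbb Ee^{\theta f}$. Hence $\mathbb Ee^{f/\sqrt\mu}\le e^2$. The same holds for $-f$, which proves (2.6).

Finally, by (2.2),
$$\mathbb E\,\zeta_0(g)^2=\int g^2\,\mathbb P(Z+z\in\mathcal D)\,m(dz)+\sqrt\mu\operatorname{Cov}(\zeta_0(g),\Phi),\qquad\Phi=\int g\,\mathbf 1_{Z+z\in\mathcal D}\,m(dz).$$
Since $[\Phi]\le C\varepsilon^d\|g\|_\infty$, (2.7) follows from (2.5). ∎

## 3. The influence of an added particle

Set
$$L=\lfloor\tfrac12\log\log\mu\rfloor,\qquad K=4^L\le\Lambda^{\log2}.$$
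Since $\log 2<1$, we have $\Lambda^{CK}=\varepsilon^{-o(1)}$ for every fixed $C$.

### 3.1. Trees of lines

A *vertex* attached to a line $a$ is given by parameters $(t,\omega,v_*)$ as in (2.3). It consists of four lines: $a$, the line $c$ in contact with it, and the lines $a',c'$ which have the same positions at time $t$ and the velocities (1.1). One of the pairs $(a,c)$, $(a',c')$ is incoming and the other is outgoing.

A *tree* with $k$ vertices is built from one line $a_0$ by attaching $k$ vertices in succession, each to a line already constructed. It has $3k+1$ lines. Its *type* records the line $a_i$ to which the $i$-th vertex is attached. Trees of a given type carry the measure
$$d\lambda=m(da_0)\prod_{i=1}^kd\beta_{a_i}.$$
The measure $m(da)\,d\beta_a$ is invariant under the exchanges $a\leftrightarrow c$ and $(a,c)\leftrightarrow(a',c')$. Applying this one vertex at a time, we see that *one obtains the same measure $\lambda$ by building the tree from any of its lines*.

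Let $E$ be the sum of $|v_{a_0}|^2$ and of the $k$ quantities $|v_*|^2$. By energy conservation, all lines have speed at most $\sqrt E$.

A tree is *regular* if, on $[0,t_*]$:

- two lines with no common vertex stay at distance larger than $\varepsilon$;
- for two lines with a common vertex, the times at which their distance is at most $\varepsilon$ form an interval.

**Lemma 3.1.** *Fix a type with $k\ge1$ vertices.*

(i) *We have $\int e^{E/8}d\lambda\le(Cn\sqrt k)^k$. If the order of the vertex times is prescribed, this bound can be divided by $k!$.*

(ii) *If $k\le2K+1$, the irregular trees have measure at most $\varepsilon^{1/(3d)}$.*

*Proof.* The product of the cross sections is at most $(2\sqrt E)^k\le(C\sqrt k)^ke^{E/8}$. The integral of $e^{E/4}$ against the $k+1$ Maxwellians is at most $C^k$. Integrating over times and angles gives (i).

For (ii), part (i) allows us to discard the trees with $E>\Lambda^2$, so that all speeds are at most $\Lambda$. Write $\lesssim$ for inequalities up to a power of $\Lambda$. Call a tree *good* if it is regular and all relative speeds between its lines are at least $\varepsilon^{1/4}$. We claim that attaching a vertex to a line $a$ of a good tree produces a good tree, except for parameters of $\beta_a$-measure $\lesssim\varepsilon^{1/(2d)}$. This proves (ii), because the other vertices contribute a factor at most $\Lambda^{CK}$.

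Decompose $u=v_*-v_a$ into its components $u_\parallel$ along $\omega$ and $u_\perp$ orthogonal to $\omega$. Up to sign, the relative velocity $w$ of two lines of the new vertex is $u$, $u_\parallel$, $u_\perp$ or $u_\perp-u_\parallel$. Under the measure $\mathbf 1_{|u|\le2\Lambda}\,du\,d\omega$, each of these is isotropic and its modulus has density $\lesssim1$. Hence $w$ has density $\lesssim|w|^{1-d}$. For fixed $t$ and any Borel set $O\subset\mathbb R^d$, it follows that
$$\int\mathbf 1_{w\in O}\,\mathbf 1_{|u|\le2\Lambda}\,du\,d\omega\lesssim|O|^{1/d}. \tag{3.1}$$
This disposes of the new relative speeds smaller than $\varepsilon^{1/4}$.

Next discard the times $t$ at which $a$ is within $\varepsilon^{1/2}$ of another old line. They have measure $\lesssim\varepsilon^{1/4}$. For any other $t$, regularity can fail in only two ways.

- A new line $e$ comes within $\varepsilon$ of an old line $b\ne a$. Then $\mathbb R(v_e-v_b)$ passes within $2\varepsilon$ of a lift to $\mathbb R^d$ of $x_b(t)-x_a(t)$.
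- Two lines of the new vertex, with relative velocity $w$, come close again around the torus. Then $\mathbb Rw$ passes within $2\varepsilon$ of a nonzero point of $\mathbb Z^d$.

There are $\lesssim1$ relevant target points. They do not depend on $(\omega,v_*)$, and their norms are at least $\varepsilon^{1/2}$. In both cases a relative velocity of the new vertex (namely $v_e-v_a$ or $w$) must therefore lie in a fixed union of truncated cones, of volume $\lesssim\varepsilon^{1/2}$. The claim follows from (3.1). ∎

### 3.2. Cascades

We now define a deterministic process that follows the gas with and without the added particles at the same time.

A *cascade* consists of a *background*, which evolves by the hard sphere flow, and of *ghosts*, which move along lines forever and pass through each other. When a background particle reaches distance $\varepsilon$ from a ghost $a$, it is *captured*: it is removed from the background, the corresponding vertex is attached to $a$, and the three new lines $c,a',c'$ become ghosts.

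The initial background is $Z$, and the initial ghosts are called *roots*. We use three choices of roots.

- **Cascade I** has one root $z$ at time $0$.
- **Cascade II** starts at the time of a given vertex, and its roots are the four lines of that vertex.
- **Cascade III** has two roots $z_1,z_2$ at time $0$, at distance larger than $\varepsilon$. Each grows its own tree. The first time that a ghost of one tree touches a ghost of the other is the *meeting*. This contact defines a vertex which joins the two trees, and its two outgoing lines become ghosts.

A cascade *fails* at once if a root is within $\varepsilon$ of a particle of $Z$. Otherwise it fails, and is stopped, as soon as one of its trees is irregular or has more than $K$ vertices. If it reaches time $t_*$ without failing, it *succeeds*.

By (2.4), given the ghosts, the law of the background just after a capture is absolutely continuous with respect to $\mathbb P$. So captures almost surely occur one at a time and are not grazing. A grazing meeting has measure zero, by translation of $z_2$. If several pairs meet at once we choose one, and the joined tree is then irregular.

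Let $G^+(z,Z)$ be the indicator that cascade I succeeds, set to zero whenever $Z+z\notin\mathcal D$.

**Lemma 3.2.** *Let $h$ be bounded.*

(i) *If $G^+(z,Z)=1$, then $|D_zH^h_t(Z)|\le4K\|h\|_\infty$ for $0\le t\le t_*$.*

(ii) *Suppose that cascade II, started at time $s$, succeeds. Identify its roots with their values at time $s$, and let $0\le t\le t_*-s$. Then the bound in (i) holds for each root, and the two outgoing roots $z,y$ satisfy*
$$H_t^h(Z+z+y)-H^h_t(Z)=D_zH^h_t(Z)+D_yH^h_t(Z).$$

(iii) *Let $Z+z_1+z_2\in\mathcal D$. Unless cascade III has a meeting and fails, either the four numbers*
$$G^+(z_1,Z),\quad G^+(z_1,Z+z_2),\qquad G^+(z_2,Z),\quad G^+(z_2,Z+z_1)$$
*all equal 1, or the first two vanish, or the last two vanish.*

*Proof.* Consider the true hard sphere system made of $Z$ and one of the following: no root, one root, the two outgoing roots in case II, or both roots in case III. We also allow any captured particle to be deleted from this system at the time of its capture. The basic observation is:

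> (C) Until the cascade stops, this system consists of the background together with some of the ghosts, which we call occupied.

Indeed, by regularity two existing ghosts never come into contact from a distance larger than $\varepsilon$, except at the meeting. Between vertices, the occupied ghosts thus move freely and the background evolves on its own. At a vertex with incoming lines $a,c$, if both spheres are present they scatter and continue along $a',c'$. Otherwise whichever is present continues along its own line. All four lines are ghosts, so (C) persists.

By (C), $Z(t)$ and $(Z+z)(t)$ differ only on the ghosts, of which there are at most $3K+1$. This proves the bounds in (i) and (ii). In case II each ghost descends from one root, and whether it is occupied depends only on whether that root is present. This gives the identity in (ii).

For (iii), consider cascade I started from $(z_1,Z)$ or from $(z_1,Z+z_2)$. The same induction over the vertices of III shows that, while both cascades run:

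- the background of I is that of III together with some ghosts of III;
- the ghosts of I are ghosts of III, and the captures of I are vertices of III;
- before the meeting, the tree of I is exactly the tree of $z_1$ in III.

The same holds with the roots exchanged. If III succeeds, each of the four trees is a connected part of a regular tree with at most $K$ vertices, so all four cascades succeed. If III fails with no meeting, then the tree of one root is responsible, and cascade I from that root fails in both backgrounds. ∎

### 3.3. Failure is unlikely

**Proposition 3.3.** *With $Z$ distributed according to $\mathbb P$, the following quantities are negligible:*
$$\int\mathbb P(\mathrm{I}\text{ fails})\,m(dz),\qquad\int\mathbb P(\mathrm{II}\text{ fails})\,m(da)\,d\beta_a,$$
$$\mu\iint\mathbb P(\mathrm{III}\text{ has a meeting and fails})\,m(dz_1)\,m(dz_2).$$

*Proof.* An initial overlap has probability $O(\mu\varepsilon^d)$ in cases I and II, and it precludes a meeting in case III. In all remaining cases the cascade ends with a single tree. This tree has at most $2K+1$ vertices, and either it is irregular or it has more than $K$ vertices. We call *weight* of an event its measure in the relevant integral above.

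**Step 1. Domination of subtrees.** A *subtree* is a set of vertices of the cascade which contains, with each vertex, the vertices where the ghosts causing it were born. We require it to contain the initial vertex in case II and the meeting in case III. Its *history* lists its vertices in chronological order and says on which ghost each occurs (on which two ghosts, for the meeting).

We claim that if $\mathcal A$ is a set of trees with a given history, then
$$\text{weight}\,(\text{the cascade has a subtree in }\mathcal A)\le\lambda(\mathcal A). \tag{3.2}$$

Let $Z$ evolve with no root added, and delete only the particles captured at vertices of the subtree. By (C), this system always contains the background of the cascade, and no line of the subtree is ever occupied. The captures $(t_1,y_1),(t_2,y_2),\dots$ of the subtree therefore have the following description. The first is a crossing, by the flow of $Z$, of the line prescribed by the history. The second is a crossing, by the flow of $Z(t_1)-y_1$, of the next prescribed line, and so on.

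Each prescribed line is determined by the roots and the earlier crossings. We bound the mean number of such sequences by applying (2.4) repeatedly, dropping the indicator each time. Every capture yields a factor $d\beta$ and leaves a gas distributed according to $\mathbb P$. This proves (3.2) in cases I and II.

In case III we also sum over the contact times of the two lines $a,c$ which meet, where $c$ descends from $z_2$. We build the part of the subtree that grows from $z_2$ before the meeting starting from $c$ instead of $z_2$. By (2.3), the factor $\mu\,m(dc)$ and the sum over contact times then become $d\beta_a$. We recover the measure $\lambda$ of the joined tree, which proves (3.2).

**Step 2. Irregular trees.** Apply (3.2) to the whole final tree. There are at most $(CK)^{CK}=\varepsilon^{-o(1)}$ histories. By Lemma 3.1(ii), the total weight is negligible.

**Step 3. Large trees.** A *successor* of a vertex is the next vertex on one of its four lines. A *chain* is a sequence of vertices, each a successor of the previous one. It starts from the initial vertex in case II, and from the first vertex on a root otherwise.

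Every vertex lies on a chain and has at most four successors. A tree with more than $K=4^L$ vertices therefore has a chain with at least $L$ vertices. In case III, add to it two chains which reach the meeting along its two incoming lines. In all cases we obtain a subtree with $k\ge L$ vertices which is a union of at most three chains.

Such subtrees have at most $C^k$ histories. Indeed, it suffices to say for each vertex whether it is the meeting, which chains it belongs to, and along which line each of these chains arrives from its previous vertex or root. By (3.2) and Lemma 3.1(i), the total weight is at most
$$\sum_{k\ge L}\frac{(Cn\sqrt k)^k}{k!}\le\sum_{k\ge L}\Big(\frac{C'n}{\sqrt L}\Big)^k .$$
This is negligible, because $n/\sqrt L\to0$ and $L\sim\frac12\log\Lambda$. ∎

## 4. Finite time marginals

In this section we prove Theorem 2.1 and deduce the following result.

**Proposition 4.0.** *Under the assumptions of Theorem 1.1, the finite time marginals of $\xi$ converge in law to those of the equilibrium solution of (1.2).*

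Let $G^-(z,Z)$ be $G^+$ evaluated after reversing all velocities, and set $G=G^+G^-$. By Proposition 3.3 and Lemma 3.2(i),
$$\int\mathbb E[1-G(z,Z)]\,m(dz)\simeq0,\qquad G(z,Z)\,|D_zH_t^h|\le4K\|h\|_\infty\quad\text{for }|t|\le t_*. \tag{4.1}$$
In Sections 4.1 and 4.2, the functions $g,h,h_l$ are real, and they and their $x$-gradients are bounded by a fixed power of $\Lambda$.

### 4.1. Integration by parts

**Lemma 4.1.** *Uniformly over functions $F$ on $\mathcal D$ with $|F|\le1$,*
$$\mathbb E[\zeta_0(g)F]\simeq\sqrt\mu\int g(z)\,\mathbb E[G(z,Z)D_zF]\,m(dz).$$

*Proof.* Define
$$R=\mu^{-1/2}\Big(\sum_{z\in Z}g(z)G(z,Z-z)-\mu\int g(z)G(z,Z)\,m(dz)\Big).$$
By (2.2), every bounded $\Phi$ satisfies
$$\mathbb E[R\Phi]=\sqrt\mu\int g(z)\,\mathbb E[G(z,Z)D_z\Phi]\,m(dz). \tag{4.2}$$
It is therefore enough to show that $\mathbb E(\zeta_0(g)-R)^2\simeq0$.

Taking $\Phi=\zeta_0(g)$ gives $\mathbb E[R\,\zeta_0(g)]=\int g^2\,\mathbb EG\,dm\simeq\|g\|^2$. Also $\mathbb E\zeta_0(g)^2\simeq\|g\|^2$ by (2.7). It remains to compute $\mathbb ER^2$.

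When $Z+z\in\mathcal D$,
$$\begin{aligned}\sqrt\mu\,D_zR=g(z)G(z,Z)&+\sum_{y\in Z}g(y)\big(G(y,Z-y+z)-G(y,Z-y)\big)\\&-\mu\int g(y)\big(G(y,Z+z)-G(y,Z)\big)\,m(dy).\end{aligned}$$
Insert this in (4.2) and apply (2.2) to the sum over $y$. We obtain a form of the Skorokhod isometry:
$$\begin{aligned}\mathbb ER^2={}&\int g^2\,\mathbb EG\,dm\\&+\mu\iint g(z)g(y)\,\mathbb E\Big[\big(G(z,Z+y)-G(z,Z)\big)\big(G(y,Z+z)-G(y,Z)\big)\Big]m(dz)\,m(dy).\end{aligned}$$

Pairs $z,y$ at distance at most $\varepsilon$ contribute $O(\mu\varepsilon^d\|g\|_\infty^2)$ to the double integral. The product of the two differences vanishes if $Z+z$ or $Z+y$ is not admissible. In the remaining case $Z+z+y\in\mathcal D$, and by Lemma 3.2(iii) the product vanishes unless cascade III has a meeting and fails in one of the two time directions. The double integral, with its factor $\mu$, is thus negligible by Proposition 3.3. Hence $\mathbb ER^2\simeq\|g\|^2$. ∎

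### 4.2. The mean effect of an added particle

Let $J$ be an interval of length $t_*$ containing $0$, and let $F=\exp\big(i\sum_{l\le p}\zeta_{t_l}(h_l)\big)$ with all $t_l\in J$.

**Lemma 4.2.** *Uniformly in $t\in J$,*
$$\int g(z)\,\mathbb E\big[F\,G(z,Z)\,D_zH_t^h\big]\,m(dz)\simeq\langle S_tg,h\rangle\,\mathbb EF .$$

*Proof.* By velocity reversal we may assume $t\ge0$. Write $H=H^h$, $\Gamma=12K\|h\|_\infty$ and $\operatorname{cut}(r)=\max(-\Gamma,\min(r,\Gamma))$. For $0\le s\le t$, set
$$F_s(Z)=F(Z(-s)),\qquad U_s(z,Z)=\operatorname{cut}\big(D_zH_{t-s}(Z)\big),\qquad u_s(z)=\mathbb E[F_s(Z)\,U_s(z,Z)].$$
By (4.1), the left side of the lemma differs negligibly from $\langle g,u_0\rangle$. Moreover $u_t=h\,\mathbb EF+O(\mu\varepsilon^d\|h\|_\infty)$. We show that $u$ nearly solves the adjoint linearized Boltzmann equation.

**Step 1. An exact equation.** Fix a line $a$. By invariance, $u_s(a(s))=\mathbb E[F\,U_s(a(s),Z(s))]$.

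The function $s\mapsto U_s(a(s),Z(s))$ vanishes while $a$ overlaps a particle. It is constant on any interval without overlap, because $Z(s)+a(s)$ is then a hard sphere trajectory. So it changes only at crossings, where it jumps to zero as a particle enters and from zero as a particle leaves.

Summing these jumps with (2.4) gives, in integrated form along almost every line,
$$(\partial_s+v\cdot\nabla_x)u_s(z)=\frac1\alpha\int\mathcal M(v_*)\,\big((v_*-v)\cdot\omega\big)\,\mathbb E[X]\,d\omega\,dv_* . \tag{4.3}$$
Here $y=(x+\varepsilon\omega,v_*)$ and
$$X=\mathbf 1_{Z+z\in\mathcal D}\,\mathbf 1_{Z+y\in\mathcal D}\,F_s(Z+y)\operatorname{cut}\big(H_{t-s}(Z+z+y)-H_{t-s}(Z+y)\big).$$

**Step 2. Closing the equation.** Suppose that $G(y,Z)=1$, and that cascade II from the vertex $(z,y)$ at time $s$ succeeds.

Since $|t_l-s|\le t_*$, (4.1) gives $F_s(Z+y)=F_s(Z)+O(\Lambda^C\mu^{-1/2})$. An incoming pair $(z,y)$ has the same future as the outgoing pair $z'=(x,v')$, $y'=(x+\varepsilon\omega,v_*')$. By Lemma 3.2(ii) all truncations are inactive, and up to a negligible error
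$$X=F_s(Z)\times\begin{cases}U_s(z,Z)&\text{if }(z,y)\text{ is outgoing},\\ U_s(z',Z)+U_s(y',Z)-U_s(y,Z)&\text{if }(z,y)\text{ is incoming}.\end{cases}$$

In general both sides are $O(\Gamma)$. The exceptional set is negligible for the measure $m(da)\,d\beta_a\,d\mathbb P$. For the failure of II this is Proposition 3.3. For the event $G(y,Z)=0$ it follows from (4.1) and the Cauchy–Schwarz inequality, since the marginal of $y$ is at most $Cn(1+|v_*|)\,m(dy)$.

Substituting in (4.3), and changing $\omega$ to $-\omega$ in the outgoing term, we find
$$(\partial_s+v\cdot\nabla_x)u_s=\alpha^{-1}\mathcal L_\varepsilon u_s+r_s,$$
where
$$\mathcal L_\varepsilon u(z)=\int\mathcal M(v_*)((v-v_*)\cdot\omega)_+\big[u(z)+u(y)-u(z')-u(y')\big]\,d\omega\,dv_* .$$
The remainder $r$ is negligible in $L^1(ds\,dm)$ and satisfies $|r|\le C\Gamma\alpha^{-1}(1+|v|)$. By interpolation between $L^1$ and $L^3$, it is negligible in $L^2(ds\,dm)$.

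**Step 3. Duality.** Let $g_s=S_sg$. Then $\|g_s\|\le\|g\|$, and $\|\nabla_xg_s\|\le\|\nabla_xg\|$ because $S_s$ commutes with translations. The function $u_s$ is bounded, so it lies in the domain of $\mathcal L$. Working one Fourier mode in $x$ at a time, we obtain
$$\langle g_t,u_t\rangle-\langle g,u_0\rangle=\int_0^t\big\langle g_s,\;r_s+\alpha^{-1}(\mathcal L_\varepsilon-\mathcal L)u_s\big\rangle\,ds .$$
The operators $\mathcal L_\varepsilon$ and $\mathcal L$ differ only by the shift $\varepsilon\omega$. Moving this shift onto $g_s$ gives
$$|\langle g_s,(\mathcal L_\varepsilon-\mathcal L)u_s\rangle|\le C\varepsilon\Gamma\|\nabla_xg\|.$$
Therefore $\langle g,u_0\rangle\simeq\langle g_t,u_t\rangle\simeq\langle S_tg,h\rangle\,\mathbb EF$. ∎

### 4.3. Proof of Theorem 2.1

Replacing $h_l$ by $h_l\mathbf 1_{|v|\le\Lambda}$ changes $h_l$ negligibly in $L^2(m)$ and $\zeta_{t_l}(h_l)$ negligibly in $L^1(\mathbb P)$. We may thus use the two preceding lemmas.

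With $F$ as in Section 4.2, (4.1) and Taylor's formula give, when $G=1$,
$$\sqrt\mu\,D_zF=iF\sum_lD_zH^{h_l}_{t_l}+O(\Lambda^C\mu^{-1/2}).$$
Lemmas 4.1 and 4.2 then yield
$$\mathbb E[\zeta_0(g)F]\simeq i\sum_l\langle S_{t_l}g,h_l\rangle\,\mathbb EF. \tag{4.4}$$

Let $\chi(\theta)=\mathbb E\exp\big(i\theta\sum_l\zeta_{t_l}(h_l)\big)$ for $\theta\in[0,1]$. In the $l$-th term of $\chi'$, move the time origin to $t_l$ and apply (4.4). This gives, uniformly in $\theta$,
$$\chi'(\theta)\simeq-\theta Q\,\chi(\theta),\qquad\chi(0)=1.$$
The conclusion $\chi(1)\simeq e^{-Q/2}$ follows once we know that $Q\ge0$.

To see this, order the times and set $w_l=\sum_{l'\le l}S_{t_l-t_{l'}}h_{l'}$, with $w_0=0$. Since $S_t$ is a contraction,
$$\|w_l\|^2-\|w_{l-1}\|^2\le\|h_l\|^2+2\sum_{l'<l}\langle S_{t_l-t_{l'}}h_{l'},h_l\rangle .$$
Summing over $l$ gives $Q\ge\|w_p\|^2\ge0$. ∎

### 4.4. Covariance of the hydrodynamic fields

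The last step is the classical moment method [2].

**Lemma 4.3.** *For test pairs $\phi,\phi'$ and $\tau\ge0$, the quantity $\langle S_{\tau/\alpha}h_\phi,h_{\phi'}\rangle$ converges to (1.3) as $\alpha\to0$. Moreover,*
$$\big|\langle h_{\phi_j}-S_{\tau/\alpha}h_{\phi_j},h_{\phi_j}\rangle\big|\le CN_j\sqrt\tau. \tag{4.5}$$

*Proof.* The function $g_\tau=S_{\tau/\alpha}h_\phi$ solves $\alpha\partial_\tau g+v\cdot\nabla_xg+\alpha^{-1}\mathcal Lg=0$. The energy inequality gives
$$\|g_\tau\|\le\|g_0\|,\qquad\int_0^\infty\|g_\tau-\Pi g_\tau\|^2d\tau\le C\alpha^2\|g_0\|^2. \tag{4.6}$$
Let $h=h_{\phi'}$. Then $\mathcal Lh=0$ and $v\cdot\nabla_xh=\mathcal L\tilde h$, where
$$\tilde h=\tilde A:\nabla\varphi'+\tfrac2{d+2}\tilde B\cdot\nabla\psi' .$$
Hence $\frac d{d\tau}\langle g_\tau,h\rangle=\alpha^{-1}\langle g_\tau-\Pi g_\tau,v\cdot\nabla_xh\rangle$. With (4.6) and the Cauchy–Schwarz inequality, this proves (4.5).

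Rotational symmetry and the definitions of $\nu$ and $\kappa$ give, in the orthogonal basis $v_i$, $\frac{|v|^2}{d+2}-1$, $|v|^2$ of the kernel,
$$\Pi(v\cdot\nabla_x\tilde h)=h_{(\nu\Delta\varphi',\kappa\Delta\psi')}+c\,\Delta\psi'\,\frac{|v|^2}d$$
for some constant $c$. Now $\Pi\big((v\cdot\nabla_x)^2\psi'\big)=\Delta\psi'\,|v|^2/d$. The corrector $\hat h=\tilde h-c\,v\cdot\nabla\psi'$ therefore satisfies
$$\frac d{d\tau}\langle g_\tau,h+\alpha\hat h\rangle=\langle g_\tau,v\cdot\nabla_x\hat h\rangle,\qquad\Pi(v\cdot\nabla_x\hat h)=h_{(\nu\Delta\varphi',\kappa\Delta\psi')} .$$
By (4.6), on bounded time intervals,
$$\langle g_\tau,h\rangle=\langle g_0,h\rangle+\int_0^\tau\big\langle g_\sigma,h_{(\nu\Delta\varphi',\kappa\Delta\psi')}\big\rangle\,d\sigma+O(\alpha).$$
For $\phi'=\phi_j$ this is a closed scalar equation, with $\langle g_0,h\rangle=\int\varphi\cdot\varphi'+\frac2{d+2}\int\psi\psi'$. Gronwall's lemma gives the limit (1.3). The general case follows by density. ∎

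Theorem 2.1 and Lemma 4.3 prove Proposition 4.0.

## 5. Tightness on diffusive time scales

**Proposition 5.1.** *Under the assumptions of Theorem 1.1, fix $M\ge1$. With probability at least $1-CM^{-2}-o(1)$, for all $j$ and all $\sigma,\tau\in[0,T]$,*
$$|\xi_0(\phi_j)|\le MN_j^d,\qquad|\xi_\tau(\phi_j)-\xi_\sigma(\phi_j)|\le CMN_j^{d+11}\big(|\tau-\sigma|+\varepsilon\big)^{1/10}.$$

*Proof.* Write $h_j=h_{\phi_j}$. Given the positions, the velocities are independent Gaussians. Conditioning on the positions and applying (2.7) to $\int h_j\mathcal M\,dv$ gives $\mathbb E\,\xi_0(\phi_j)^2\le C$. The first bound follows from Chebyshev's inequality.

**Step 1. Short increments, by the conservation laws.** We show that, with probability tending to 1, for all $j$ and all $s,t\in[0,t_*]$,
$$|\zeta_t(h_j)-\zeta_s(h_j)|\le C\Lambda^8N_j^2\,(|t-s|+\varepsilon). \tag{5.1}$$

Link two particles if their distance is at most $\varepsilon\Lambda^2$, and call the connected components *clusters*. A cluster is *tame* if it has at most $\Lambda$ particles, all with speed at most $\Lambda$. For fixed $q$, a connected set of $q$ particles exists with probability at most $C_q\,\mu\,(\mu\varepsilon^d\Lambda^{2d})^{q-1}$. Together with the Gaussian tails, this shows that all clusters are tame outside an event of probability $O(\mu^{-p})$, for every $p$.

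In an isolated tame cluster, speeds remain at most $\Lambda^{3/2}$. So when all clusters are tame, they do not interact during a time $\varepsilon$.

Let $x_0$ be the initial position of one particle of a tame cluster $\mathcal C$. The sum $\sum_{i\in\mathcal C} h_j(x_0,v_i)$ is conserved by the isolated evolution of $\mathcal C$. During a time $\varepsilon$, all its particles stay within $2\varepsilon\Lambda^3$ of $x_0$. Therefore
$$\big|H^{h_j}_t(\mathcal C)-H^{h_j}_0(\mathcal C)\big|\le C\varepsilon\Lambda^6N_j\qquad(0\le t\le\varepsilon). \tag{5.2}$$

Let $f(Z)$ be the sum of these increments over the tame clusters of $Z$, counting zero for a cluster whose flow is undefined. An added point is linked to at most $C$ distinct clusters, so $[f]\le C\varepsilon\Lambda^6N_j$.

The difference between $f$ and the centered variable $H^{h_j}_t-H^{h_j}_0$ vanishes when all clusters are tame, and its $L^2$ norm is at most $\mu^CN_j$. Hence $|\mathbb Ef|\le\varepsilon N_j$.

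Apply (2.6) with $u=\Lambda^2N_j$. Take a union bound over $j$ and over the pairs of times of the grid $\mu^{-3}\mathbb Z\cap[0,t_*]$ that are at most $\varepsilon$ apart. With probability tending to 1, all clusters are tame at all grid times, and each of these increments of $\zeta(h_j)$ is at most $C\varepsilon\Lambda^8N_j^2$. Adding increments gives (5.1) for grid times.

It remains to fill in the grid. A collision during one grid step requires a pair of particles at distance between $\varepsilon$ and $\varepsilon+2\Lambda^{3/2}\mu^{-3}$ at the start of that step. Two disjoint such pairs occur with probability at most
$$C\big(\mu^2\varepsilon^{d-1}\Lambda^{3/2}\mu^{-3}\big)^2=\mu^{-4+o(1)}.$$
There are $\mu^{3+o(1)}$ steps. So with probability tending to 1, at most one cluster has collisions during each step, and (5.2) bounds its contribution. The other particles move freely. There are at most $C\varepsilon^{-d}\le C\mu^2$ of them, so together they change $H^{h_j}$ by at most $C\Lambda^3N_j/\mu\le C\varepsilon\Lambda^3N_j$. This proves (5.1).

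In diffusive time, (5.1) gives
$$|\xi_\tau(\phi_j)-\xi_\sigma(\phi_j)|\le\Lambda^9N_j^2\,(|\tau-\sigma|+\varepsilon). \tag{5.3}$$
This implies the required estimate when $N_j>\Lambda$, and also when $|\tau-\sigma|\le C\Lambda^{-10}$.

**Step 2. Longer increments, by the Gaussian approximation.** Let $N_j\le\Lambda$ and $2^q\le\Lambda^{10}$. Let $X$ be the increment of $\xi(\phi_j)$ over a dyadic interval of length $T2^{-q}$, and set $\ell=MN_j^d2^{-q/10}$. Since $\inf_{|r|\ge1}\int_0^1\sin^8(\theta r)\,d\theta>0$,
$$\mathbb P(|X|>\ell)\le C\int_0^1\mathbb E\sin^8(\theta X/\ell)\,d\theta .$$
The function $\sin^8$ is a trigonometric polynomial. By Theorem 2.1, we may therefore replace $X$ by a centered Gaussian variable at a negligible cost. By (4.5), its variance is at most $CN_j2^{-q/2}$. Using $\sin^8r\le r^8$, we get
$$\mathbb P(|X|>\ell)\le CM^{-8}N_j^{4-8d}\,2^{-6q/5}+\text{a negligible term}.$$

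Sum over the $2^q$ intervals, over $q$ and over $j$. The number of terms is at most a power of $\Lambda$, so the total is at most $CM^{-8}+o(1)$.

Outside this event, any interval $[\sigma,\tau]$ splits into at most two dyadic intervals of each of these generations, and two remainders of length at most $C\Lambda^{-10}$. We add the bounds $\ell$ for the dyadic intervals and use (5.3) for the remainders. This completes the proof. ∎

*Proof of Theorem 1.1.* For $k=2d+11$, the series $\sum_jN_j^{2(d+11)-2k}$ converges. On the event of Proposition 5.1, the path $\xi$ thus stays in a fixed compact subset of $\mathbb H^{-k}$ and satisfies
$$\|\xi_\tau-\xi_\sigma\|_{-k}\le CM(|\tau-\sigma|+\varepsilon)^{1/10}.$$
Compact containment and asymptotic equicontinuity in probability imply tightness in $D([0,T],\mathbb H^{-k})$, with continuous limit points [15, Chapter 3]. Proposition 4.0 identifies the limit as the equilibrium solution of (1.2). ∎
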